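\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sm}{\operatorname{s}}
\newcommand{\res}{\operatornamewithlimits{Res}}

\title{Critical points of Feynman integrands and degeneration to the null cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

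In this paper we count the critical points of a Feynman integrand with
generic propagators, in every dimension and at every loop order. This
solves a problem posed by Stawinski and Sturmfels \cite[\S2.4]{SS}.

Let us describe the problem. Fix positive integers $d$ and $\ell$, the
dimension of spacetime and the number of loops, and let $Y$ be a
$d\times\ell$ matrix of complex variables. A {\em propagator} is a
polynomial of the form
\begin{equation}\label{prop}
D(Y)=\tr(Y^TYQ)+2\tr(Y^TL)+C,
\end{equation}
where $Q$ is a symmetric $\ell\times\ell$ matrix, $L$ is a
$d\times\ell$ matrix and $C\in\C$. The integrand attached to $m\geq1$
propagators is the multivalued function
$D_1^{-\nu_1}\cdots D_m^{-\nu_m}$ on
\[
U=\C^{d\times\ell}\setminus\{D_1\cdots D_m=0\}.
\]
Its critical points serve to count the master integrals of the
corresponding family of Feynman integrals (cf.\ \cite{LP,BBKP,SS}).
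Their number for generic propagators and generic exponents is called the
{\em maximum likelihood degree}; we denote it by $M(d,\ell,m)$. The
problem is to determine this function of three variables.

For generic quadrics the analogous number was found by Catanese,
Ho\c{s}ten, Khetan and Sturmfels \cite{CHKS}. Their formula does not
apply here when $d\geq2$, since the quadratic parts of all propagators
vanish on the {\em null cone} $\{Y^TY=0\}$. The case $\ell=1$ is that of
arrangements of spheres. For general $\ell$, it is proved in
\cite[Theorem 2.4]{SS} that $M(d,\ell,m)$ takes a constant value
$\mu_{\ell,m}$ once $d$ is large compared to $m$, and this value is given
there for $m\leq4$. When $d$ is fixed and $m$ grows, one leaves this
stable range. Numerically computed values for small $m$ and $\ell\leq4$
are listed in \cite[Table 1]{SS}.

Our answer is as follows. Let $z$ be a variable, and set
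\begin{equation}\label{sigma}
\sigma(w)=\frac{w}{1+w},\qquad h=-\frac1{1+z},\qquad
n=d\ell+\binom{\ell+1}2 .
\end{equation}
Consider the ordered partitions of $\{1,\dots,\ell\}$ into four possibly
empty blocks $I_1,I_2,I_3,I_4$, and write $i\prec j$ if the block of $i$
strictly precedes that of $j$. Summing over these partitions, form the
rational function
\begin{multline}\label{F}
F(y_1,\dots,y_\ell)=\sum(-2)^{|I_3|}
\prod_{i\notin I_1}\bigl(-\sigma(y_i)\bigr)^d\,
\prod_{i\prec j}\frac1{\sigma(y_j-y_i)}\\
\times\prod_{\substack{i\leq j\\ i,j\in I_1}}\sigma(y_i+y_j)
\prod_{\substack{i\leq j\\ i,j\in I_2}}\sigma(-2-y_i-y_j)
\prod_{\substack{i\leq j\\ i,j\in I_4}}\sigma(y_i+y_j-h).
\end{multline}
The poles along the diagonals $y_i=y_j$ cancel. We prove in Theorem
\ref{main} that
\[
(-1)^{\binom{\ell+1}2}z^n\,F(h,\dots,h)=b_0+b_1z+\dots+b_{d\ell}z^{d\ell}
\]
is a polynomial, and that for all $d,\ell,m\geq1$
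\[
M(d,\ell,m)=(-1)^{d\ell}\chi(U)=\sum_{j=0}^{d\ell}\binom{m-1}{j}b_j .
\]
The coefficient $b_j$ has a meaning of its own. It is the number of
critical points of one generic propagator on the common zero set of $j$
others, i.e.\ the algebraic degree of quadratic matrix programming
\cite{Beck} with $j$ equality constraints.

Along with this formula we obtain
\begin{itemize}
\item the form of the dependence on $d$, including the exact point at
which stabilization occurs (Corollary \ref{stable});
\item a closed expression for two loops in every dimension (Corollary
\ref{two});
\item a second formula, which involves residues in at most $d/2$
variables, whatever the number of loops (Theorem \ref{allloops}).
\end{itemize}

The proof is by degeneration. We shrink the graph of $Y\mapsto Y^TY$ to
its cone at infinity, and record the Euler characteristics of the nearby
fibers. The resulting function is supported over the null cone and takes
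only the values $0$, $1$ and $2$. It is invariant under a larger torus
than the graph itself. On one subtorus its characteristic class is known
in advance, and this determines the classes of the strata of the null
cone. On another subtorus the same class computes the numbers $b_j$.

The general tools are due to others: Verdier's specialization theorem
\cite{Ver}, Ohmoto's equivariant version \cite{Ohm} of MacPherson's Chern
classes \cite{MacP}, and the computation of such classes by localization
on Grassmannians, as in the work of Weber \cite{Web} and of Feh\'er and
Rim\'anyi \cite{FR}.

The paper is organized as follows. In \S\ref{sec:deg} we introduce the
degeneration and compute its limit. In \S\ref{sec:classes} we collect the
facts we need about characteristic classes, and prove two identities for
the shuffle product. The formulas are derived in \S\ref{sec:formula}. In
the appendix we justify the passage from critical points to Euler
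characteristics.

We note that a forthcoming article is announced in
\cite[Remark 2.6]{SS}, which uses complete quadrics to show that the
stable value is attained for $d\geq m-1$ and to compute $\mu_{\ell,m}$;
the value of $\mu_{2,m}$ is stated there. That announcement concerns the
stable range, which corresponds to the terms of \eqref{F} with
$I_1=\emptyset$. Our arguments do not rely on it.

\section{The degeneration}\label{sec:deg}

\subsection{Notation and data}
Let $V=\C^\ell$ and $N=d\ell$. We regard $Y$ as an element of
$\C^d\otimes V$, so that its rows are vectors of $V$, and we identify
symmetric $\ell\times\ell$ matrices with elements of $\Sym^2V$. The
vector space
\[
E=(\C^d\otimes V)\oplus\Sym^2V
\]
has dimension $n$, and it contains the smooth closed subvariety
\[
X=\{(Y,S)\in E;\;S=Y^TY\}\cong\C^N .
\]
The propagators \eqref{prop} are exactly the restrictions to $X$ of the
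affine-linear functions on $E$.

For a constructible function $\phi$ on $E$, denote by $\chi_j(\phi)$ its
integral, with respect to the Euler characteristic, over a generic affine
subspace of codimension $j$. We set $\chi_j(\phi)=0$ for $j>n$.

\begin{definition}\label{defb}
Let $1_X$ be the characteristic function of $X$. We define
\[
b_j=(-1)^{N-j}\bigl(\chi_j(1_X)-\chi_{j+1}(1_X)\bigr),\qquad
b_{d,\ell}(z)=\sum_{j=0}^Nb_jz^j .
\]
\end{definition}

By \cite{STV}, $b_j$ is the number of critical points of a generic linear
function on a generic section of $X$ of codimension $j$. This is the
interpretation mentioned in the introduction. The following statement is
proved in the appendix.

\begin{prop}\label{reduction}
For generic propagators and exponents, the critical points of the
integrand are nondegenerate, and their number is
\[
M(d,\ell,m)=(-1)^N\chi(U)=\sum_{j=0}^N\binom{m-1}jb_j .
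\]
For arbitrary propagators and exponents, the number of isolated critical
points is at most $M(d,\ell,m)$.
\end{prop}

Thus our task is to compute the polynomial $b_{d,\ell}$.

\subsection{The limit function}
For $t\in\C^*$ consider the rescaled variety
\[
X_t=t\cdot X=\{(Y,S)\in E;\;tS=Y^TY\}
\]
as a locally closed subset of the projective completion
$\overline E=\PP(\C\oplus E)$. For $x\in\overline E$ let
\[
\psi(x)=\chi\bigl(X_t\cap B_\delta(x)\bigr),\qquad 0<|t|\ll\delta\ll1,
\]
be the Euler characteristic of the Milnor fiber of this family at $x$.
The function $\psi$ is constructible. Its value at a point is unchanged
by local biholomorphisms commuting with $t$, and by multiplying the
family by a smooth factor. One may also use products of balls in place
of the balls $B_\delta$.

\begin{lemma}\label{infinity}
The function $\psi$ vanishes on $\overline E\setminus E$.
\end{lemma}

\begin{proof}
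Near a point at infinity use coordinates $(t_0:e)$, where $e$ varies in a
small ball $B$ of an affine hyperplane of $E$. Such a point lies on $X_t$
exactly when $t_0\neq0$ and $e\in X_{tt_0}$. The sets $X_{t'}\cap B$ form
a locally trivial fibration over a small punctured disk in the variable
$t'$. Hence, for small $t$, the Milnor fiber is fibered over the
punctured disk $0<|t_0|<\delta$, and its Euler characteristic is zero.
\end{proof}

For a vector space $W$, define a function $\gamma$ on $\Sym^2W$ by
\begin{equation}\label{gamma}
\gamma(S)=\begin{cases}
1&\text{if }S=0,\\
1-(-1)^d&\text{if $S$ has rank }1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
When $d$ is odd, $\gamma(S)$ is the number of vectors $\eta\in W$ with
$\eta^2=S$.

\begin{prop}\label{limit}
Let $(Y,S)\in E$. If $Y^TY\neq0$, then $\psi(Y,S)=0$. If $Y^TY=0$, then
$\psi(Y,S)=\gamma(\bar S)$, where $P\subset V$ is the row space of $Y$
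and $\bar S$ is the image of $S$ in $\Sym^2(V/P)$.
\end{prop}

\begin{proof}
In the first case the Milnor fiber is empty. Assume that $Y^TY=0$, and
let $p=\dim P$ and $d'=d-2p$. The columns of $Y$ span an isotropic
subspace of $\C^d$ of dimension $p$. After a change of bases in $\C^d$
and in $V$, we may therefore split a variable matrix $Y'$ into blocks
$a,b,c$ with $p,p,d'$ rows, in such a way that
\[
Y'^TY'=a^Tb+b^Ta+c^Tc,
\]
and that $Y$ is the point $a=(I_p,0)$, $b=0$, $c=0$.

For $a$ near $(I_p,0)$ choose $g(a)\in\GL_\ell$, holomorphic in $a$ and
equal to the identity at $(I_p,0)$, such that $a\,g(a)=(I_p,0)$. Replace
the coordinates $(b,c,S')$ by $(bg,cg,g^TS'g)$, and split the columns
into groups of sizes $p$ and $\ell-p$. The equations of $X_t$ become
\[
b_1+b_1^T+c_1^Tc_1=tS'_{11},\qquad b_2+c_1^Tc_2=tS'_{12},\qquad
c_2^Tc_2=tS'_{22}.
\]
The first two equations express $b_2$ and the symmetric part of $b_1$ in
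terms of the remaining variables. Up to a smooth factor, our family is
thus the family $c_2^Tc_2=tS'_{22}$ near the point $c_2=0$,
$S'_{22}=\bar S$.

The compact torus $\mathrm{SO}(2)^{\lfloor d'/2\rfloor}$ acts unitarily
on the rows of $c_2$ and preserves the Milnor fiber. The Euler
characteristic of this fiber is equal to that of its fixed point set.

If $d$ is even, then the fixed points have $c_2=0$, hence $S'_{22}=0$.
There is one such point if $\bar S=0$, and none otherwise.

If $d$ is odd, then at a fixed point only the last row of $c_2$ may be
nonzero. Writing this row as $\sqrt t\,\eta$, we identify the fixed point
set, for small $t$, with the preimage of a small ball around $\bar S$
under the finite map $\eta\mapsto\eta^2$. Its Euler characteristic is the
number of preimages of $\bar S$. In both cases we obtain
$\gamma(\bar S)$.
\end{proof}

Observe that $\psi$ is invariant under $\GL(V)\times\C^*$, where the
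second factor rescales $S$ and fixes $Y$. The varieties $X_t$ are
invariant under the first factor only.

\begin{example}\label{ex1}
Let $\ell=1$. Then $X$ is a paraboloid, and its generic section of
codimension $j$, where $1\leq j\leq d$, is a smooth affine quadric with
the homotopy type of the sphere of dimension $d-j$. Hence
\[
b_{d,1}(z)=1+2z+\dots+2z^d=\frac{1+z}{1-z}-\frac{2z^{d+1}}{1-z}.
\]
The first term on the right does not depend on $d$, and the second is a
correction of order $z^{d+1}$. We will see that for $\ell$ loops there
are $\ell$ such corrections.
\end{example}

\section{Characteristic classes and shuffles}\label{sec:classes}

\subsection{Equivariant classes}
Let $T$ be a complex torus. To a $T$-invariant constructible function
$\phi$ on a smooth $T$-variety one associates its equivariant
Chern--Schwartz--MacPherson class $c^T(\phi)$ \cite{MacP,Ohm}. This class
is additive in $\phi$, and it commutes with proper push-forwards,
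restrictions to open sets and exterior products. For $\phi=1$ it is the
equivariant Chern class of the tangent bundle.

If $\phi$ is defined on a representation with weights $w_1,\dots,w_r$,
then $c^T(\phi)$ is a polynomial on the Lie algebra of $T$, and we set
\[
\sm(\phi)=\frac{c^T(\phi)}{(1+w_1)\cdots(1+w_r)} .
\]
We will use the following three properties.

\smallskip\noindent
{\em (A) Zero sets.} If $\phi$ is the characteristic function of the zero
set of an equivariant submersion to another representation, then
$\sm(\phi)=\prod\sigma(w)$, where $w$ runs over the weights of the
target. This is the adjunction formula.

\smallskip\noindent
{\em (B) Localization.} Let $T$ be the diagonal torus of
$\GL(V)\times\C^*$, and let $y_1,\dots,y_\ell$ be the weights of $V$. Let
$E'$ be a representation of $\GL(V)\times\C^*$, let $\phi$ be an
invariant constructible function on $\Gr(p,V)\times E'$, and let $\pi$ be
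the projection to $E'$. Then
\begin{equation}\label{loc}
\sm(\pi_*\phi)=\sum_{|I|=p}\sm(\phi_I)
\prod_{i\in I,\,j\notin I}\frac1{\sigma(y_j-y_i)},
\end{equation}
where $\phi_I$ is the restriction of $\phi$ to the fiber over the
coordinate subspace $P_I$. Indeed, the open cell around $P_I$ is a free
orbit of a unipotent group normalized by $T$. Over this cell $\phi$ is
therefore equivariantly isomorphic to the exterior product of $1$ and
$\phi_I$. The cell has weights $y_j-y_i$, and \eqref{loc} is the fixed
point formula for $\pi$ (cf.\ \cite{Web,FR}).

\smallskip\noindent
{\em (C) Specialization.} Let $Z$ be a smooth projective variety and
$\phi$ a constructible function on $Z\times\C$. Verdier's theorem
\cite{Ver} states that for small $t\neq0$ the restriction of $\phi$ to
$Z\times\{t\}$ has the same class in $H_*(Z)$ as the function obtained by
integrating $\phi$ over the Milnor fibers. If $T$ acts on $Z$ and $\phi$
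is invariant, then the same holds for the equivariant classes. To see
this, apply the theorem to the associated bundles with fiber $Z$ over
products of projective spaces, by means of which these classes are
defined.

\subsection{Linear sections}
The next lemma is a form of the well-known relation between Chern classes
and generic linear sections \cite{Alu}.

\begin{lemma}\label{sections}
Let $\C^*$ act on $E$ by scalars, with weight $h$, and let $\phi$ be an
invariant constructible function on $E$. Then
\begin{equation}\label{secformula}
\sm(\phi)=\sum_{j=0}^n\bigl(\chi_j(\phi)-\chi_{j+1}(\phi)\bigr)\,
\sigma(h)^{n-j}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are additive, and they agree for the characteristic function
of the origin. By resolution of singularities, it remains to treat the
push-forward of the function $1$ from the total space of
$f^*\mathcal O(-1)$, where $f:Z\to\PP(E)$ is a morphism from a smooth
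projective variety. Let $\eta=f^*c_1(\mathcal O(1))$. Then
\[
\sm(\phi)=\sigma(h)^n\int_Zc(TZ)\Bigl(1+\frac1{h-\eta}\Bigr).
\]
On the other hand, $\chi_0(\phi)=\chi(Z)$. For $j\geq1$, the preimage of
a generic affine subspace of codimension $j$ is obtained from $Z$ by
intersecting with $j-1$ generic hyperplanes and removing one more. Thus
\[
\chi_j(\phi)=\int_Zc(TZ)\frac{\eta^{j-1}}{(1+\eta)^j}.
\]
With $u=1/\sigma(h)=1+1/h$ we find
\[
\sum_j(\chi_j-\chi_{j+1})u^j=\chi_0+(u-1)\sum_{j\geq1}\chi_ju^{j-1}
=\int_Zc(TZ)\Bigl(1+\frac1{h-\eta}\Bigr),
\]
and this proves \eqref{secformula}.
\end{proof}

\subsection{The shuffle product}
Consider sequences $f=(f_k)_{k\geq0}$, where $f_k$ is a symmetric
rational function of $k$ variables. For a set of indices $I$ we write
$f(y_I)$ for $f_{|I|}(y_i;\,i\in I)$. Formula \eqref{loc} leads to the
product
\[
(f*g)(y_1,\dots,y_k)=\sum_{I\sqcup J=\{1,\dots,k\}}f(y_I)\,g(y_J)
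\prod_{i\in I,\,j\in J}\frac1{\sigma(y_j-y_i)} .
\]
It is associative, and every sequence with $f_0=1$ is invertible. If $f$
and $g$ have no poles along the diagonals $y_i=y_j$, then neither does
$f*g$, since a symmetric function cannot have a simple pole there. For a
nonzero function $\rho$ of one variable, the rule
\[
([\rho]f)(y_1,\dots,y_k)=\rho(y_1)\cdots\rho(y_k)\,f(y_1,\dots,y_k)
\]
defines an automorphism of this algebra.

For a constant $a$ and a parameter $\tau$, we introduce the sequences
\[
e(a)_k=a^k,\qquad g^\tau_k=\prod_{i\leq j}\sigma(y_i+y_j-\tau),\qquad
\bar g_k=\prod_{i\leq j}\sigma(-2-y_i-y_j).
\]

\begin{lemma}\label{inverse}
We have $e(a)*e(b)=e(a+b)$ and $g^0*\bar g=e(2)$. In particular,
\[
(g^0)^{-1}=\bar g*e(-2).
\]
\end{lemma}

\begin{proof}
The sum $\sum_{|I|=p}\prod_{i\in I,\,j\notin I}\sigma(y_j-y_i)^{-1}$ is
the fixed point formula for the Euler characteristic $\binom kp$ of
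$\Gr(p,\C^k)$. This gives the first identity.

Next, put $u_i=y_i+1/2$, and encode a partition $I\sqcup J$ by the signs
$\epsilon_i=-1$ on $I$ and $\epsilon_i=1$ on $J$. Then
\[
(g^0*\bar g)_k=\sum_{\epsilon\in\{\pm1\}^k}\ \prod_{i\leq j}
\Bigl(1+\frac1{\epsilon_iu_i+\epsilon_ju_j}\Bigr).
\]
This is the fixed point formula for the Euler characteristic $2^k$ of the
Grassmannian of Lagrangian subspaces of $\C^{2k}$.
\end{proof}

Both sums in this proof are limiting cases of Macdonald's identity
\cite{Mac} for the Poincar\'e polynomial of a Weyl group.

Now let $\Sym^2\C^k$ have the weights $y_i+y_j-\tau$, and denote by
$G^\tau_k=\sm(\gamma)$ the class of the function \eqref{gamma}.

\begin{lemma}\label{G}
If $d$ is even, then $G^\tau=g^\tau$. If $d$ is odd, then
\[
G^\tau_k=g^\tau_k\prod_{i=1}^k\frac1{\sigma(y_i-\tau/2)}
\qquad\text{and}\qquad G^\tau=e(2)*[-1]g^\tau .
\]
\end{lemma}

\begin{proof}
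The even case follows from (A). In the odd case, $\gamma$ is the
push-forward of $1$ under the proper map $\eta\mapsto\eta^2$. After
passing to a double cover of the torus, this map is equivariant if its
source has the weights $y_i-\tau/2$. Localizing at the origin we obtain
the first formula.

By (A) and (B), $(e(2)*[-1]g^\tau)_k$ is the class of the function
\[
S\longmapsto\sum_{p=0}^k2^p(-1)^{k-p}\,
\chi\bigl\{P\in\Gr(p,\C^k);\;S\text{ maps to $0$ in }\Sym^2(\C^k/P)\bigr\}.
\]
The condition on $P$ says that its annihilator is isotropic for the
quadratic form $S$. Let $r$ be the rank of $S$. A maximal torus of the
stabilizer of $S$ has distinct weights on $\C^k$, so its fixed subspaces
are coordinate subspaces. The isotropic ones are counted, according to
their dimension, by the polynomial
$(1+2x)^{\lfloor r/2\rfloor}(1+x)^{k-r}$. Our function is $2^k$ times the
value of this polynomial at $x=-1/2$. This is $2^r$ for $r\leq1$ and $0$
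for $r\geq2$, which is $\gamma(S)$.
\end{proof}

\section{The number of critical points}\label{sec:formula}

\subsection{The main formula}
Let the diagonal torus of $\GL(V)\times\C^*$ act on $E$, with weights
$y_i$ on $\C^d\otimes V$ and $y_i+y_j-\tau$ on $\Sym^2V$. Denote by
$F^\tau_\ell$ the class $\sm(\psi)$ of the limit function. Keeping $d$
fixed and letting $\ell$ vary, we obtain a sequence $F^\tau$, with
$F^\tau_0=1$. Similarly, let $K_p(y_1,\dots,y_p)$ be the class of the
characteristic function of
\[
\{Y\in\C^d\otimes\C^p;\;Y^TY=0,\ \operatorname{rank}Y=p\}.
\]
Note that $K_0=1$, that $K_p=0$ for $p>d/2$, and that $K$ does not depend
on $\tau$.

\begin{prop}\label{three}
The following equalities hold, the last one with $h=-1/(1+z)$:
\begin{align}
F^\tau&=K*[\sigma^d]G^\tau,\label{factor}\\
F^0&=g^0,\label{known}\\
b_{d,\ell}(z)&=(-1)^{\binom{\ell+1}2}z^n\,F^h_\ell(h,\dots,h).\label{wanted}
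\end{align}
\end{prop}

\begin{proof}
Define a function $\phi_p$ on $\Gr(p,V)\times E$ as follows. Its value at
$(P,Y,S)$ is $\gamma(\bar S)$ if $Y^TY=0$ and $Y$ has row space $P$, and
it is zero otherwise. By Proposition \ref{limit}, $\psi$ is the sum of
the push-forwards of the functions $\phi_p$. Let $P_I$ and $P_J$ be
complementary coordinate subspaces. Over $P_I$, the function $\phi_p$ is
an exterior product with respect to the decomposition
\[
E=(\C^d\otimes P_I)\oplus(\C^d\otimes P_J)\oplus(P_I\cdot V)
\oplus\Sym^2P_J .
\]
The classes of the four factors are $K(y_I)$,
$\prod_{j\in J}\sigma(y_j)^d$, $1$ and $G^\tau(y_J)$. Now \eqref{factor}
follows from (B).

The subtorus $\tau=0$ preserves each $X_t$. Applying (C) on $\overline E$
and restricting to $E$, we see that $F^0_\ell$ is the class of $X_t$.
This variety is the zero set of the equivariant submersion
$(Y,S)\mapsto tS-Y^TY$, so (A) gives \eqref{known}.

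Finally, apply (C) without a group action. By Lemma \ref{infinity}, the
functions $1_{X_t}$ and $\psi|_E$, extended by zero, have the same class
in $H_*(\overline E)$. This class determines the Euler characteristics of
the generic linear sections \cite{Alu}, hence
$\chi_j(1_X)=\chi_j(\psi)$ for all $j$. The scalar action on $E$
corresponds to the substitution $y_1=\dots=y_\ell=\tau=h$. Since
$\sigma(h)=-1/z$, Lemma \ref{sections} yields
\[
F^h_\ell(h,\dots,h)=\sum_j(-1)^{N-j}b_j(-z)^{j-n}
=(-1)^{n-N}z^{-n}b_{d,\ell}(z),
\]
which is \eqref{wanted}.
\end{proof}

We can now eliminate the unknown sequence $K$.

\begin{theorem}\label{main}
Let $d,\ell,m\geq1$, and let $F$ be the function \eqref{F}. Then
\[
b_{d,\ell}(z)=\sum_{j=0}^{d\ell}b_jz^j
=(-1)^{\binom{\ell+1}2}z^n\,F(h,\dots,h),
\]
and the maximum likelihood degree of $m$ generic propagators is
\[
M(d,\ell,m)=\sum_{j=0}^{d\ell}\binom{m-1}jb_j .
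\]
\end{theorem}

\begin{remark}
After multiplication by $\prod_{i<j}(y_j-y_i)$, each summand of \eqref{F}
becomes regular at $(h,\dots,h)$. Thus the value of $F$ may be computed
term by term, as the iterated residue
\[
F(h,\dots,h)=\res_{y_\ell=h}\cdots\res_{y_1=h}
\frac{F(y)\prod_{i<j}(y_j-y_i)}{\prod_{i=1}^\ell(y_i-h)^i}\,
dy_1\cdots dy_\ell .
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Setting $\tau=0$ in \eqref{factor} and using \eqref{known}, we obtain
\begin{equation}\label{K}
K=g^0*[\sigma^d](G^0)^{-1}.
\end{equation}
Substituting this back into \eqref{factor} gives
\[
F^\tau=g^0*[\sigma^d]\bigl((G^0)^{-1}*G^\tau\bigr).
\]
If $d$ is even, the expression in parentheses is $(g^0)^{-1}*g^\tau$. If
$d$ is odd, the two factors $e(2)$ of Lemma \ref{G} cancel, and this
expression is $[-1]\bigl((g^0)^{-1}*g^\tau\bigr)$. In both cases Lemma
\ref{inverse} shows that
\begin{equation}\label{short}
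F^h=g^0*[(-\sigma)^d]R,\qquad\text{where}\quad R=\bar g*e(-2)*g^h .
\end{equation}
The component of this fourfold product in $\ell$ variables is the sum
\eqref{F}. The theorem now follows from \eqref{wanted} and Proposition
\ref{reduction}.
\end{proof}

\subsection{A fixed number of loops}
The sequence $R$ in \eqref{short} does not involve $d$. This allows us to
extend the decomposition of Example \ref{ex1} to any number of loops.

\begin{cor}\label{stable}
Fix $\ell$. For all $d\geq1$ we have
\[
b_{d,\ell}(z)=\sum_{a=0}^\ell z^{ad+\binom{a+1}2}P_a(d,z),
\]
where $P_a$ is a polynomial in $d$ of degree at most $a(\ell-a)$, whose
coefficients are rational functions of $z$, regular at $z=0$. Moreover,
$P_1(d,0)=-2\binom{d+\ell}{\ell-1}$.

Consequently, $M(d,\ell,m)=\mu_{\ell,m}$ for $d\geq m-1$, while for
$m\geq3$
\[
M(m-2,\ell,m)=\mu_{\ell,m}-2\binom{m+\ell-2}{\ell-1}.
\]
\end{cor}

\begin{proof}
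We define the term with index $a$ to be the contribution of the
partitions with $|I_1|=a$. The dimension enters it through the factor
\[
z^{d\ell}\prod_{i\notin I_1}(-\sigma(y_i))^d
=z^{ad}\prod_{i\notin I_1}\bigl(\sigma(y_i)/\sigma(h)\bigr)^d .
\]
The Taylor coefficients of order $r$ of the last product at $(h,\dots,h)$
are polynomials in $d$ of degree at most $r$. In the first product of
\eqref{short} we divide by $a(\ell-a)$ differences $y_j-y_i$, so only the
orders $r\leq a(\ell-a)$ contribute. This bounds the degree in $d$.

To find the order in $z$, fix the sizes $k_1=a,k_2,k_3,k_4$ of the
blocks, and substitute $y_i=h+z\xi_i$. The factors of \eqref{F} attached
to pairs in $I_1$ or in $I_2$ are regular near $\xi=0$, $z=0$. As
$z\to0$, we have $\sigma(y_i+y_j)\to2$ and
\[
-z\sigma(y_i)\to\frac1{1+\xi_i},\quad
z\sigma(y_i+y_j-h)\to\frac{-1}{1+\xi_i+\xi_j},\quad
\frac z{\sigma(y_j-y_i)}\to\frac1{\xi_j-\xi_i}.
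\]
The sum over the partitions with the given sizes is symmetric in $\xi$,
so it has no poles on the diagonals. Counting factors, we see that $z^n$
times this sum is equal to
\[
z^{ad+\binom{a+1}2+\binom{k_2+1}2+\binom{k_3+1}2}
\]
times a function holomorphic near $\xi=0$, $z=0$. Hence $P_a$ is regular
at $z=0$, and only the sizes $(1,0,0,\ell-1)$ contribute to $P_1(d,0)$.
After removing a symmetric factor equal to $1$ at $\xi=0$, their
contribution is
\[
2(-1)^\ell\lim_{\xi\to0}\sum_{i=1}^\ell
\frac{(1+\xi_i)^d\prod_{j=1}^\ell(1+\xi_i+\xi_j)}
{\prod_{j\neq i}(\xi_j-\xi_i)}
=-2\res_{x=0}\frac{(1+x)^{d+\ell}}{x^\ell}\,dx ,
\]
as claimed.

Thus $b_{d,\ell}$ agrees with the series $P_0$, which is independent of
$d$, up to and including the order $z^d$. The last two statements follow,
since $M(d,\ell,m)$ involves only $b_0,\dots,b_{m-1}$, the last of these
with coefficient $1$.
\end{proof}

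\begin{cor}\label{two}
For two loops, in every dimension $d$,
\begin{multline*}
b_{d,2}(z)=\frac{(1+z)(1+z^2+2z^4)}{(1-z)^3}\\
-\frac{2z^{d+1}(1+z)\bigl((1-z)(2+z)+d(1+z)^2\bigr)}{(1-z)^2}
-\frac{8z^{2d+3}}{(1-z)^3}.
\end{multline*}
\end{cor}

\begin{proof}
For functions $f,g$ of one variable, the value of $f*g$ at $(h,h)$ is
$(2fg+fg'-f'g)(h)$. Put $\alpha=(1+z)/(1-z)$ and $\beta=(1+z)/z$, so that
$1+2h=-1/\alpha$ and $1+h=1/\beta$. Then
\begin{align*}
R_1(y)&=\frac1{1+2y}-\frac1{1+2y-h},\\
R_2(h,h)&=-(\alpha+\beta)(1-\alpha-\beta+\alpha^2+\alpha\beta+\beta^2).
\end{align*}
The terms of \eqref{short} with $a=0,1,2$ are, respectively,
$z^{-2d}R_2(h,h)$,
\[
-z^{-d}(\alpha+\beta)\Bigl(2+4\alpha-(1+\alpha)\beta\bigl(2+d(1+z)\bigr)\Bigr)
\quad\text{and}\quad(1+\alpha)^3 .
\]
Multiplying them by $-z^{2d+3}$ we obtain the three terms of the
statement.
\end{proof}

\begin{example}
In dimension four,
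\[
b_{4,2}=1+4z+10z^2+20z^3+36z^4+48z^5+42z^6+24z^7+8z^8 .
\]
For $m=2,\dots,7$ this gives $M(4,2,m)=5,\,19,\,63,\,193,\,549,\,1445$.
The first five numbers are those found numerically in
\cite[Table 1]{SS}.
\end{example}

\subsection{A fixed dimension}
When $d$ is fixed and $\ell$ grows, it is better to use \eqref{factor}
directly, since $K_p$ vanishes for $p>d/2$. By \eqref{K} and Lemmas
\ref{inverse} and \ref{G}, the sequence $K$ is given by
\begin{equation}\label{Kexplicit}
K=\begin{cases}
g^0*[\sigma^d]\bigl(\bar g*e(-2)\bigr)&\text{if $d$ is even,}\\
g^0*[-\sigma^d]\,\bar g&\text{if $d$ is odd.}
\end{cases}
\end{equation}
Let $\varepsilon\in\{0,1\}$ be the parity of $d$, and introduce the
functions
\begin{multline*}
W_p(x_1,\dots,x_p)=K_p(x)\prod_{i=1}^p
\frac{\sigma(x_i-h/2)^\varepsilon}{\sigma(x_i)^d}\\
\times\prod_{i<k}\sigma(x_i+x_k-h)\,\sigma(x_i-x_k)\,\sigma(x_k-x_i),
\end{multline*}
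which do not depend on $\ell$.

\begin{theorem}\label{allloops}
For all $d,\ell\geq1$ we have
\[
b_{d,\ell}(z)=(1+2z)^{\varepsilon\ell}\sum_{p=0}^{\lfloor d/2\rfloor}
\frac{(-1)^p}{p!}\res_{x_p=h}\cdots\res_{x_1=h}
\frac{W_p(x)\,dx_1\cdots dx_p}
{\prod_{i=1}^p\sigma(x_i)^\ell\,\sigma(h-x_i)^\ell},
\]
where the term with $p=0$ is $1$.
\end{theorem}

\begin{proof}
Take $h$ generic, so that $W_p$ is holomorphic near $(h,\dots,h)$. Let
each $x_i$ run over a small circle around $h$, and let $y_1,\dots,y_\ell$
be distinct points inside this circle. Consider the integral
\begin{equation}\label{contour}
\frac{(-1)^p}{p!\,(2\pi\sqrt{-1})^p}\oint
\frac{W_p(x)\,dx_1\cdots dx_p}
{\prod_{i=1}^p\prod_{j=1}^\ell\sigma(x_i+y_j-h)\,\sigma(y_j-x_i)} .
\end{equation}
The poles inside the contour are the simple poles $x_i=y_j$, and the
residue of $1/\sigma(y_j-x_i)$ there is $-1$. Since $W_p$ vanishes when
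two of its arguments coincide, only the points at which the $x_i$ are
distinct contribute. Each set $I$ of $p$ indices then occurs $p!$ times.

Let $J$ be the complement of $I$. We have
\[
\frac{g^h(y_J)}{g^h_\ell(y)}
=\frac{\prod_{i<k;\ i,k\in I}\sigma(y_i+y_k-h)}
{\prod_{i\in I}\prod_{j=1}^\ell\sigma(y_i+y_j-h)} .
\]
Together with the product formula of Lemma \ref{G}, this shows that the
contribution of $I$ to \eqref{contour}, multiplied by
$G^h_\ell(y)\prod_j\sigma(y_j)^d$, is the term of \eqref{factor} indexed
by $I\sqcup J$.

Now we sum over $p$, let all $y_j$ tend to $h$, and apply \eqref{wanted}.
Since $\sigma(h)=-1/z$ and $\sigma(h/2)=-1/(1+2z)$, the prefactor becomes
\[
(-1)^{\binom{\ell+1}2}z^n\,\sigma(h)^n\,\sigma(h/2)^{-\varepsilon\ell}
=(1+2z)^{\varepsilon\ell},
\]
and the integrals become the residues in the statement.
\end{proof}

\begin{example}
For $d=2$ and $d=3$, formula \eqref{Kexplicit} gives
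$K_1(x)=2x/(1+x)^2$, and a single residue suffices. For $d=2$ the result
is
\[
b_{2,\ell}(z)=\sum_{k=0}^\ell\binom\ell k\binom{2k}k(z+z^2)^k .
\]
For $d=\ell=3$, the coefficients $b_0,\dots,b_9$ are
\[
1,\ 6,\ 24,\ 76,\ 178,\ 304,\ 372,\ 310,\ 160,\ 40 .
\]
Hence $M(3,3,m)=7,\,37,\,167,\,651,\,2225,\,6783$ for $m=2,\dots,7$,
again in agreement with \cite[Table 1]{SS}. In dimension four, all loop
orders are obtained from the two functions
\[
K_1=\frac{2x(1+2x+2x^2)}{(1+x)^4},\qquad
K_2=\frac{4v(u+u^2+2uv+2v^2)}{(1+u+v)^4},
\]
where $u=x_1+x_2$ and $v=x_1x_2$.
\end{example}

\section{Appendix}

Here we prove Proposition \ref{reduction}. The variety $U$ need not be
very affine, and for special propagators the number of critical points
can differ from $|\chi(U)|$ (cf.\ \cite[\S8]{SS}). For generic
propagators, however, the argument with logarithmic forms of \cite{CHKS}
applies on a suitable compactification. Set
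\[
\omega=\sum_{i=1}^m\nu_i\frac{dD_i}{D_i}.
\]

\begin{lemma}\label{length}
Let $D_1,\dots,D_m$ be generic propagators, and assume that the numbers
$\nu_i$ and their sum are nonzero. Then the zero scheme of $\omega$ on
$U$ is finite, of length $(-1)^N\chi(U)$.
\end{lemma}

\begin{proof}
Choose a resolution $\widetilde X$ of the closure of $X$ in
$\overline E$, which is an isomorphism over $X$, and such that
$\Delta=\widetilde X\setminus X$ is a divisor with simple normal
crossings. The hyperplanes of $\overline E$ pull back to a linear system
without base points on $\widetilde X$. Let $H_i$ be the member defined by
$D_i$. By Bertini's theorem, $\Delta+H_1+\dots+H_m$ is a reduced divisor
with simple normal crossings. Its complement is $U$.

The form $\omega$ is a section of the bundle of logarithmic $1$-forms
with poles on this divisor. Its residue along $H_i$ is $\nu_i$. Along a
component of $\Delta$, every $D_i$ has a pole of the same order $k>0$,
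namely the multiplicity of this component in the pull-back of the
hyperplane at infinity. The residue there is $-k\sum_i\nu_i$.

As all these residues are nonzero, the section $\omega$ does not vanish
at any point of the boundary. Its zero scheme is therefore a projective
subscheme of the affine variety $U$, and so it is finite. Its length is
the top Chern number of the logarithmic cotangent bundle, which is
$(-1)^N\chi(U)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
By inclusion and exclusion, and by Definition \ref{defb},
\[
\chi(U)=\sum_{k=0}^m(-1)^k\binom mk\chi_k(1_X)
=(-1)^N\sum_{j=0}^N\binom{m-1}jb_j .
\]

Next, consider the $N$ equations $\omega(Y)=0$ in the space of all
triples $(Y,D,\nu)$ with $Y\in U$ and $\nu_1\neq0$. Adding to $D_1$ an
affine-linear function of $Y$ which vanishes at a given point changes the
value of $\omega$ at that point by an arbitrary covector. Hence these
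equations define a smooth variety of codimension $N$. By generic
smoothness, its fiber over a generic pair $(D,\nu)$ is reduced. Together
with Lemma \ref{length}, this proves the first statement.

Finally, an isolated solution of $N$ holomorphic equations in $N$
unknowns persists under small perturbations of the equations. Perturbing
arbitrary data to generic ones, we obtain the upper bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alu} P.~Aluffi, {\em Euler characteristics of general linear
sections and polynomial Chern classes}, Rend. Circ. Mat. Palermo {\bf 62}
(2013), 3--26.

\bibitem{Beck} A.~Beck, {\em Quadratic matrix programming}, SIAM J.
Optim. {\bf 17} (2007), 1224--1238.

\bibitem{BBKP} T.~Bitoun, C.~Bogner, R.~P.~Klausen and E.~Panzer, {\em
Feynman integral relations from parametric annihilators}, Lett. Math.
Phys. {\bf 109} (2019), 497--564.

\bibitem{CHKS} F.~Catanese, S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels,
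{\em The maximum likelihood degree}, Amer. J. Math. {\bf 128} (2006),
671--697.

\bibitem{FR} L.~M.~Feh\'er and R.~Rim\'anyi, {\em
Chern--Schwartz--MacPherson classes of degeneracy loci}, Geom. Topol.
{\bf 22} (2018), 3575--3622.

\bibitem{LP} R.~N.~Lee and A.~A.~Pomeransky, {\em Critical points and
number of master integrals}, J. High Energy Phys. {\bf 11} (2013), 165.

\bibitem{Mac} I.~G.~Macdonald, {\em The Poincar\'e series of a Coxeter
group}, Math. Ann. {\bf 199} (1972), 161--174.

\bibitem{MacP} R.~D.~MacPherson, {\em Chern classes for singular
algebraic varieties}, Ann. of Math. {\bf 100} (1974), 423--432.

\bibitem{Ohm} T.~Ohmoto, {\em Equivariant Chern classes of singular
algebraic varieties with group actions}, Math. Proc. Cambridge Philos.
Soc. {\bf 140} (2006), 115--134.

\bibitem{STV} J.~Seade, M.~Tib\u{a}r and A.~Verjovsky, {\em Global Euler
obstruction and polar invariants}, Math. Ann. {\bf 333} (2005), 393--403.

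\bibitem{SS} S.~F.~Stawinski and B.~Sturmfels, {\em Nonlinear algebra of
Feynman integrands}, preprint (2026), arXiv:2612.20760.

\bibitem{Ver} J.-L.~Verdier, {\em Sp\'ecialisation des classes de Chern},
Ast\'erisque {\bf 82--83} (1981), 149--159.

\bibitem{Web} A.~Weber, {\em Equivariant Chern classes and localization
theorem}, J. Singul. {\bf 5} (2012), 153--176.

\end{thebibliography}

\end{document}
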